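\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Torsion homology of semialgebraic sets]{Torsion homology of
semialgebraic sets and complex varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^N$ be a semialgebraic set described by $s$ polynomials of
degree at most $d$. Its Betti numbers are at most singly exponential in $N$,
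but for the logarithm of the order of its torsion homology triangulations only
give a doubly exponential bound. We prove the singly exponential bound
$(Nsd)^{O(N^2)}$, in all homological degrees and for arbitrary real
coefficients. We deduce a bound of the same kind for the torsion in the
cohomology of complex projective varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S\subset\R^N$ be a semialgebraic set, described by a Boolean combination
of sign conditions on $s\ge1$ real polynomials of degree at most $d\ge2$. Much
of the topology of $S$ is controlled by these three numbers. The classical
example is the theorem of Oleinik--Petrovskii, Thom and Milnor. In the general
form due to Gabrielov and Vorobjov \cite{GV05} it states that
\begin{align}
  \dim H(S,\Q) &\le (c\,s^2d)^N. \label{eq:Betti}
\end{align}
Throughout, $H$ is the direct sum of the homology groups in all degrees, with
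integral coefficients unless otherwise indicated. The letter $c$ stands for an
absolute constant, whose value may change from one occurrence to the next.

Such bounds are proved by counting critical points, and this says nothing
about the order of the torsion subgroup $H(S)_\tors$. The usual way to bound
that order is to triangulate $S$ and apply Gabber's lemma (cf.\
\S\ref{sec:lemmas}). The known triangulations have doubly exponential size
\cite{BPR}, so the outcome is
\begin{align}
  \log|H(S)_\tors| &\le (sd)^{2^{cN}}. \label{eq:old}
\end{align}
It is a long-standing question whether singly exponential triangulations
exist, and another whether homology can be computed in singly exponential time
(see \cite{Basu}). Beneath both lies the problem of whether the homology groups
themselves have singly exponential size, that is, whether the exponent in
\eqref{eq:old} can be made polynomial in $N$. The simplicial replacements of
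Basu and Karisani \cite{BK} give the bound $(sd)^{N^{O(j)}}$ in degree $j$,
which answers this when $j$ is fixed. The complexes of B\"urgisser, Cucker and
Lairez \cite{BCL} work in all degrees, but their size depends on a condition
number, which is unbounded. To our knowledge nothing better than
\eqref{eq:old} was known in general. We solve the problem as follows.

\begin{theorem}\label{thm:main}
  There is an absolute constant $c$ such that every semialgebraic set
  $S\subset\R^N$ as above satisfies
  \begin{align*}
    \log|H(S)_\tors| &\le (Nsd)^{cN^2}.
  \end{align*}
\end{theorem}

A singly exponential bound is the best one can ask for. The real projective
plane is cut out by quadrics in $\R^6$, and its product with the grid
$\{1,\dots,d\}^{N-6}$ has first homology of order $2^{d^{N-6}}$. The theorem
also shows that homology cannot be an obstruction to small triangulations:

\begin{cor}\label{cor:model}
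  In each degree, $S$ has the same integral homology as some simplicial
  complex with at most $(Nsd)^{cN^2}$ simplices.
\end{cor}

A second motivation comes from algebraic geometry. For a smooth projective
variety, the torsion of $H^2$ is that of the N\'eron--Severi group, and the
torsion of $H^3$ is the Brauer group modulo its divisible part. Kweon
\cite{Kweon} has obtained explicit singly exponential bounds for the logarithm
of the former, by counting components of spaces of divisors. For the other
degrees, Kweon and Venkatesh \cite{KV} use a bound of the type \eqref{eq:old}
in their effective version of Deligne's gcd theorem, where a prime not dividing
the torsion is needed. From Theorem \ref{thm:main} we obtain the following.

\begin{theorem}\label{thm:complex}
  Let $Y\subset\PP^N(\C)$ be the zero set of any number of forms of degree at
  most $d\ge2$. Then
  \begin{align*}
    \log|H^*(Y,\Z)_\tors| &\le (Nd)^{cN^2},
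  \end{align*}
  and $H^*(Y,\Z_\ell)$ is torsion-free for some prime $\ell\le(Nd)^{cN^2}$. If
  $Y$ is smooth and irreducible, of dimension $n\ge1$ and degree $e\ge2$, both
  bounds can be replaced by $(ne)^{cn^2}$.
\end{theorem}

Our starting point is the method used by Emery \cite[\S\S4--5]{Emery} for the
torsion homology of $S$-arithmetic groups. He begins with Gabber's lemma and
adds one place at a time. Each place gives an action on a tree, hence a
Mayer--Vietoris sequence, in which the new torsion is the cokernel of a map
between free parts. We replace the places by the coordinates of $\R^N$ and the
tree by a line. Gabber's bound is linear in the rank but only logarithmic in
the norm, an asymmetry also exploited in \cite{ABFG}. We can therefore afford a
cylindrical decomposition of doubly exponential size, provided that its size
enters only through the norms.

The difficulty lies in the maps between free parts. In \cite{Emery} they are
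controlled by the transfer. Here they are parallel transports in families of
slices of $S$, and each is a product of doubly exponentially many matrices. We
show that, away from singly exponentially many parameter values, these matrices
preserve a two-step filtration whose graded pieces come from slices of smaller
dimension. The off-diagonal blocks then add up instead of multiplying. The
recursion along curves of critical values is modelled on Canny's roadmap
\cite{Canny}, and the perturbation in Lemma \ref{lemma:stable} is of a kind
familiar from \cite{BPR,BV}.

We do not obtain a small triangulation or a fast algorithm. We also do not know
whether the exponent $N^2$ can be lowered to $N$ (see Remark
\ref{rmk:exponent}).

\section{Three lemmas about lattices and torsion}
\label{sec:lemmas}

A \emph{normed lattice} is a finite-dimensional normed real vector space $V$
with a lattice $\Lambda\subset V$ of full rank. For $A\ge2$ we call it
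\emph{$A$-reduced} if $\Lambda$ has a basis such that the basis vectors and the
dual linear forms all have norm at most $A$. Direct sums carry the sum of the
norms, so a direct sum of $A$-reduced lattices is $A$-reduced. In this section
$n\ge1$.

\begin{lemma}\label{lemma:basis}
  Let $\dim V\le n$. Suppose that all nonzero vectors of $\Lambda$ have norm at
  least $1/A$, and that those of norm at most $A$ span $V$. Then $(V,\Lambda)$
  is $(2nA)^{2n}$-reduced.
\end{lemma}

\begin{proof}
  Let $m=\dim V$, and take $m$ independent lattice vectors of norm at most $A$.
  The lattice has a basis consisting of combinations of them with coefficients
  in $[-1,1]$. These basis vectors have norm at most $nA$. Give the unit ball
  volume $1$. The open balls of radius $1/(2A)$ around lattice points are
  disjoint, so the covolume is at least $(2A)^{-m}$. A parallelepiped spanned
  by unit vectors has volume at most $m^m$. By Cramer's rule the dual forms
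  have norm at most $(2A)^mm^m(nA)^{m-1}\le(2nA)^{2n}$.
\end{proof}

Gabber's lemma \cite[\S2.1]{Soule} states that if an integer matrix has $n$
columns, each of Euclidean norm at most $\alpha\ge1$, then the torsion of its
cokernel has order at most $\alpha^n$. We use it in the following form.

\begin{lemma}\label{lemma:Gabber}
  Let $f\colon V\to W$ be a linear map of norm at most $A$ between $A$-reduced
  normed lattices of dimension at most $n$, with
  $f(\Lambda_V)\subset\Lambda_W$. Put $A'=A^{cn^2}$. Then:
  \begin{enumerate}
  \item the torsion of $\Lambda_W/f(\Lambda_V)$ has order at most $A'$;
  \item every $w\in\im f$ has a preimage of norm at most $A'\|w\|$;
  \item $\ker f$ is spanned by lattice vectors of norm at most $A'$, and the
    annihilator of $\im f$ is spanned by linear forms of norm at most $A'$ that
    are integral on $\Lambda_W$.
  \end{enumerate}
\end{lemma}

\begin{proof}
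  In reduced bases the entries of $f$ are integers of absolute value at most
  $A^3$, and its minors are at most $(nA^3)^n$. Gabber's lemma gives (1). For
  (2) and (3), apply Cramer's rule with a nonzero minor of maximal order, whose
  absolute value is at least $1$.
\end{proof}

A \emph{based complex} is a free abelian group $C$ with a finite basis and an
endomorphism $\partial$ of square zero. The grading will play no role. We give
$C\otimes\R$ the $\ell^1$-norm $|\cdot|$ and $H(C,\R)$ the quotient norm
$\|\cdot\|$. The image of $H(C)$ makes $H(C,\R)$ a normed lattice. We write
$\size(C)\le A$, where $A\ge2$, if
\begin{itemize}
\item $|H(C)_\tors|\le A$;
\item every real boundary $z$ has a \emph{filling} $w\in C\otimes\R$, that is,
  a solution of $\partial w=z$, with $|w|\le A|z|$;
\item $H(C,\R)$ is $A$-reduced.
\end{itemize}
A direct sum of $j$ complexes of size at most $A$ has size at most $A^j$. The
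next lemma extends \cite[Lemma 4.1]{Emery}. It is essential that the rank of
$C$ does not appear in it.

\begin{lemma}\label{lemma:extension}
  Let $C$ be a based complex with $\|\partial\|\le A$, let $C'$ be a subcomplex
  spanned by part of the basis, and let $C''=C/C'$. Suppose that $C'$ and $C''$
  have size at most $A$ and real homology of dimension at most $n$. Then
  $\size(C)\le A^{cn^3}$.
\end{lemma}

\begin{proof}
  Identify $C''$ with the span of the remaining basis vectors. Write $V',V,V''$
  for the real homologies and $\Lambda',\Lambda,\Lambda''$ for their lattices.
  The connecting map $\kappa\colon V''\to V'$ has norm at most $A$. Let $A'$ be
  given by Lemma \ref{lemma:Gabber} for $\kappa$. The exact sequence
  $H(C'')\to H(C')\to H(C)\to H(C'')$ yields
  \begin{align*}
    |H(C)_\tors| &\le |(\Lambda'/\kappa\Lambda'')_\tors|\cdot
    |H(C')_\tors|\cdot|H(C'')_\tors|\le A'A^2.
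  \end{align*}

  Let $z$ be a real cycle of $C$ whose image in $C''$ is a boundary. Filling
  this image, we find $w$ with
  \begin{align}
    |w|\le A|z|,\qquad z_1=z-\partial w\in C'\otimes\R,\qquad
    |z_1|\le(1+A^2)|z|. \label{eq:push}
  \end{align}
  If $z$ is a boundary, then $[z_1]\in\im\kappa$. So there is a cycle $u$ of
  $C''\otimes\R$ with $\kappa[u]=[z_1]$ and $|u|\le A'|z_1|$. The chain
  $z_1-\partial u$ is a boundary in $C'\otimes\R$, and we fill it there.
  Altogether $z$ has a filling of norm at most $A^cA'|z|$.

  Next we span $V$ by short lattice vectors. The image of a reduced basis of
  $\Lambda'$ spans the image of $V'$. Let $u\in\Lambda''\cap\ker\kappa$ have
  norm at most $A'$, and put $t=|H(C')_\tors|\le A$. Then $tu$ lifts to some
  $x\in\Lambda$. It also has a real lift of norm at most $(1+A^2)AA'$, obtained
  by representing it by a cycle $z''$ of $C''\otimes\R$ and subtracting a
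  filling of $\partial z''$ in $C'\otimes\R$. The two lifts differ by an element
  of the image of $V'$. After changing $x$ by an element of the image of
  $\Lambda'$, the difference has norm at most $nA$. By Lemma
  \ref{lemma:Gabber}(3), $V$ is thus spanned by lattice vectors of norm at most
  $A^{cn^2}$.

  Finally let $x\in\Lambda$ be nonzero. If its image in $\Lambda''$ is nonzero,
  then $\|x\|\ge1/A$. Otherwise, for $t=|H(C'')_\tors|\le A$, the vector $tx$
  is the image of some $x'\in\Lambda'$ outside $\im\kappa$. Choose an integral
  form $\xi$ of norm at most $A'$ that vanishes on $\im\kappa$ but not on $x'$.
  Apply \eqref{eq:push} to a representative $z$ of $tx$ of minimal norm. Then
  $[z_1]\equiv x'$ modulo $\im\kappa$, whence
  \begin{align*}
    1\le|\xi(x')|=|\xi[z_1]|\le A'(1+A^2)A\|x\|.
  \end{align*}
  Since $\dim V\le 2n$, Lemma \ref{lemma:basis} completes the proof.
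\end{proof}

\section{Slices of a compact semialgebraic set}
\label{sec:slices}

In this section and the next we consider a compact set of the form
\begin{align}
  X &= \{P_0\le0\}\cap\bigcup_{a}\bigcap_{i\in I_a}\{P_i\le0\}\subset\R^N,
  \label{eq:X}
\end{align}
where $P_0\le0$ is the quadratic inequality defining a ball,
$I_a\subset\{1,\dots,s\}$, and all $P_i$ have degree at most $d$. We take $d$
even and put $M=N(s+1)d$. For $y\in\R^k$, $0\le k\le N$, the \emph{slice} over
$y$ is $X_y=\{x\in\R^{N-k}:(y,x)\in X\}$. By \eqref{eq:Betti}, the real
homology of every slice has dimension at most some $b\le M^{cN}$.

We need the standard cylindrical stratification; see \cite[\S9.1]{BCR} and
\cite[\S\S5.5, 11.1]{BPR}.

\begin{theorem}\label{thm:CAD}
  After a linear change of coordinates there are finite sets
  $\mathcal P_k\subset\R[x_1,\dots,x_k]$, with $P_0,\dots,P_s\in\mathcal P_N$,
  having the following properties. Call \emph{cell} of $\R^k$ a nonempty set
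  obtained by prescribing the signs of all members of
  $\mathcal P_1\cup\dots\cup\mathcal P_k$.
  \begin{enumerate}
  \item The closure of a cell is a union of cells.
  \item The cells of $\R^{k+1}$ over a cell $\sigma\subset\R^k$ are the graphs
    of continuous functions $\xi_0<\dots<\xi_r$, called \emph{sections}, and
    the bands that they delimit.
  \item The $\xi_i$ extend continuously to $\bar\sigma$. Over any cell in
    $\bar\sigma$ the graph of $\xi_i$ is a section, and the graphs of
    $\xi_{i-1}$ and $\xi_i$ are equal or consecutive.
  \item The total number of polynomials, their degrees and the number of cells
    are at most $T$, where $\log T\le c^N\log M$.
  \end{enumerate}
\end{theorem}

In this construction the members of $\mathcal P_k$ are monic in $x_k$ up to a
scalar, and $\mathcal P_k$ contains their nonzero derivatives in $x_k$. This
gives (3), by Thom's lemma. Each elimination step raises the number and the
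degree of the polynomials to a bounded power, which gives (4). We keep these
coordinates from now on.

For $y,y'\in\R^k$ write $y'\preceq y$ if $y'$ lies in the closure of the cell
of $y$. We define maps $\phi_{y,y'}\colon X_y\to X_{y'}$ for such pairs, by
descending induction on $k$. For $k=N$ a slice is a point or empty, and the map
exists because $X$ is a closed union of cells. For $k<N$, let $\xi_i$ be the
functions attached to the cell of $y$. As $X$ is bounded, the first coordinate
of any point of $X_y$ lies in $[\xi_0(y),\xi_r(y)]$. Let $\psi$ be the function
on this interval that sends each $\xi_i(y)$ to $\xi_i(y')$ and is affine in
between. Then $(y',\psi(u))\preceq(y,u)$, and we set
\begin{align*}
  \phi_{y,y'}(u,x) &= \bigl(\psi(u),\,\phi_{(y,u),(y',\psi(u))}(x)\bigr).
\end{align*}

\begin{lemma}\label{lemma:cells}
  We have $\phi_{y,y}=\mathrm{id}$ and
  $\phi_{y',y''}\phi_{y,y'}=\phi_{y,y''}$, and $\phi_{y,y'}(x)$ is continuous
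  in $(y,y',x)$. Each $X_y$ is a finite CW complex, with cellular chain complex
  $C(y)$, and the maps $\phi$ are cellular and have norm at most $1$ on chains.
  For $k<N$,
  \begin{equation}\label{eq:total}
  \begin{split}
    C(y)&=\bigoplus_vC(v)\oplus\bigoplus_e e\otimes C(e),\\
    \partial(e\otimes z)&=\phi_{e,e^+}z-\phi_{e,e^-}z-e\otimes\partial z.
  \end{split}
  \end{equation}
  Here $v$ runs over the points of the sections above $y$, and $e$ over the
  open intervals between them; $e^\pm$ are the ends of $e$, and $C(e)$ is the
  complex of any point of $e$. In particular $\|\partial\|\le2N$.
\end{lemma}

\begin{proof}
  We use descending induction on $k$. The composition rule follows from Theorem
  \ref{thm:CAD}(3). For continuity, consider a convergent sequence
  $(y_j,y_j',u_j)\to(y,y',u)$ with $y'_j\preceq y_j$ and $y'\preceq y$. On a
  subsequence, the $y_j$ lie in one cell and
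  $u_j=(1-\lambda_j)\xi_{i-1}(y_j)+\lambda_j\xi_i(y_j)$, with $i$ fixed and
  $\lambda_j\to\lambda\in[0,1]$ (the case of a single section is immediate).
  The images of the $u_j$ tend to $(1-\lambda)\xi_{i-1}(y')+\lambda\xi_i(y')$.
  This is $\psi(u)$, again by Theorem \ref{thm:CAD}(3). The remaining
  coordinates converge by induction.

  Between points of the same cell, $\phi$ is therefore a homeomorphism. By
  continuity and compactness, the part of $X_y$ above $\bar e$ is the double
  mapping cylinder of $\phi_{e,e^-}$ and $\phi_{e,e^+}$. This defines the CW
  structure and proves \eqref{eq:total}. If $\psi$ maps $e$ onto an interval
  $e'$, then $\phi_{y,y'}$ sends $e\otimes z$ to $e'\otimes\phi z$. If $\psi$
  collapses $e$, it sends $e\otimes z$ to $0$. The norm bounds follow.
\end{proof}

Let $\gamma\colon J\to\R^k$ be a continuous semialgebraic path. For an interval
$I\subset J$ put $X_I=\{(t,x):t\in I,\ x\in X_{\gamma(t)}\}$. We call $\gamma$
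\emph{stable} if for every compact $I$ and every $t\in I$ the inclusion
$X_{\gamma(t)}\to X_I$ is an isomorphism on integral homology. Composing one
such isomorphism with the inverse of another defines the \emph{transport}
\begin{align*}
  \tau_{t,t'}\colon H(X_{\gamma(t)},\R)\to H(X_{\gamma(t')},\R).
\end{align*}
It identifies the lattices, and $\tau_{t',t''}\tau_{t,t'}=\tau_{t,t''}$. Its
norm is taken with respect to the complexes $C(\gamma(t))$ and $C(\gamma(t'))$.

A compact interval with ends $t,t'$ is \emph{elementary} if $\gamma$ maps it
into a single cell, with the possible exception of one end, say $t'$. Then
$X_I$ is the mapping cylinder of $\phi_{\gamma(t),\gamma(t')}$. If $\gamma$ is
stable, this map induces $\tau_{t,t'}$, so that $\|\tau_{t,t'}\|\le1$.

The cells are very numerous, but stability is governed by polynomials of much
smaller degree.

\begin{lemma}\label{lemma:stable}
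  There is $\delta\le M^{cN}$ with the following property. For each $k\ge1$
  there are $r_0,\dots,r_\delta\in\R[x_1,\dots,x_k]$ of degree at most
  $\delta$, one of them a nonzero constant, such that a path in $\R^k$ is
  stable whenever the function $\nu(y)=\min\{i:r_i(y)\ne0\}$ is constant along
  it.
\end{lemma}

\begin{proof}
  Let $m=N-k$. We identify polynomials of degree at most $d$ on $\R^m$ with
  forms of degree $d$ in $m+1$ variables. A system of $j\le m+1$ such forms is
  \emph{singular} if the forms and the $j\times j$ minors of their Jacobian
  matrix have a common zero in $\PP^m(\C)$. By Euler's formula, the real zero
  sets of a nonsingular system meet transversally in $\R^m$, and do not meet at
  all if $j=m+1$. Positive definite forms make up an open set. So by Bertini's
  theorem we can choose positive definite $h_0,\dots,h_s$ such that $(h_i)_{i\in
  I}$ is nonsingular whenever $1\le|I|\le m+1$.

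  Macaulay's theorem \cite{Lazard} says that forms of degree at most $E$ with
  no common zero in $\PP^m(\C)$ generate all forms of degree $(m+1)E$. We apply
  it with $E=(m+1)d$ to $(h_i)_{i\in I}$ together with its Jacobian minors. The
  matrix of the multiplication map into degree $(m+1)E$ is surjective for this
  system, and it is not surjective for any singular system. So one of its
  maximal minors, $\Theta_I$, vanishes on all singular systems but not on
  $(h_i)_{i\in I}$. It is a homogeneous polynomial in the coefficients of the
  system, of degree at most $(m+1)((m+1)E+1)^m$. Put
  \begin{align*}
    R(y,\varepsilon) &= \prod_{1\le|I|\le m+1}
    \Theta_I\bigl((P_i(y,\cdot)-\varepsilon h_i)_{i\in I}\bigr)
    =\sum_i r_i(y)\varepsilon^i.
  \end{align*}
  Its degree is at most $M^{cN}$, and its leading coefficient in $\varepsilon$
  is a nonzero constant.

  Define $X^\varepsilon$ inside the compact set $\{P_0\le1\}$ by formula
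  \eqref{eq:X}, with $P_i-\varepsilon h_i$ in place of $P_i$. These compact
  sets decrease to $X$ as $\varepsilon$ decreases to $0$, and for small
  $\varepsilon$ they lie in $\{P_0<1\}$. By Thom's first isotopy lemma
  \cite[I.1.5]{GM}, $X^\varepsilon$ is then a locally trivial bundle over the
  open set $\{y:R(y,\varepsilon)\ne0\}$.

  Suppose now that $\nu\circ\gamma$ is constant on a compact interval $I$. Then
  $R(\gamma(t),\varepsilon)\ne0$ for all $t\in I$ and all small
  $\varepsilon>0$. Hence $X^\varepsilon_{\gamma(t)}\to X^\varepsilon_I$ is a
  homotopy equivalence. By the continuity of \v Cech cohomology,
  $X_{\gamma(t)}\to X_I$ is an isomorphism on integral cohomology. Both spaces
  are compact polyhedra, so the same holds for homology.
\end{proof}

\section{Bounds for torsion homology. The compact case}
\label{sec:compact}

We now bound the sizes of the slices and the norms of the transports by a
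simultaneous induction. An \emph{arc} in $\R^k$ is an analytic semialgebraic
path, defined on an open interval, one of whose coordinates is the parameter
itself. It is injective, and its Zariski closure is an irreducible curve
$\Gamma\subset\C^k$. By B\'ezout's theorem, a polynomial $f$ that does not
vanish identically on $\Gamma$ has at most $\deg f\cdot\deg\Gamma$ zeros on
$\Gamma$. In particular, every compact interval of parameters can be subdivided
into at most
\begin{align}
  2(T^2\deg\Gamma+1) \label{eq:steps}
\end{align}
elementary intervals.

Put $D=2(\delta+1)^2$, and fix $Q\le M^{cN}$ larger than each of $b$, $D$,
$2N$, $N\log D$ and $\log T$.

\begin{prop}\label{prop:induction}
  There are numbers $Q=L_N\le L_{N-1}\le\dots\le L_0$, with
  $L_k\le Q^cL_{k+1}$, such that the following holds.
  \begin{itemize}
  \item[$(A_k)$] For all $y\in\R^k$ we have $\size C(y)\le\exp(L_k)$.
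  \item[$(B_k)$] Let $k\ge1$, and let $\Gamma\subset\C^k$ be an irreducible
    curve of degree at most $D^k$. There is a finitely supported function
    $w_\Gamma\ge0$ on $\Gamma$, of total sum at most $L_k\deg\Gamma$, such that
    along every stable arc $\gamma$ in $\Gamma$
    \begin{align*}
      \|\tau_{t,t'}\| &\le \exp\Bigl(L_k+\sum_{u\in I}w_\Gamma(\gamma(u))\Bigr),
    \end{align*}
    where $I$ is the compact interval with ends $t$ and $t'$.
  \end{itemize}
\end{prop}

For $k=N$ each complex is $\Z$ or $0$ and the transports are identities, so we
can take $w_\Gamma=0$. Assume $(A_{k+1})$ and $(B_{k+1})$. Below, $r_i$ and
$\nu$ are given by Lemma \ref{lemma:stable} for $\R^{k+1}$.

\begin{proof}[Proof of $(A_k)$]
  Put $A=\exp(L_{k+1})$, so that $A\ge T$ and $A\ge2N$. We use the description
  \eqref{eq:total} of $C(y)$. Call a point $v$ \emph{bad} if it is the first or
  the last one, or if one of the two maps $\phi_{e,v}$ is not an isomorphism on
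  integral homology. The function $\nu$ is constant on the vertical line
  $\{y\}\times\R$ outside the roots of the first nonzero polynomial
  $r_i(y,\cdot)$. So there are at most $\delta+2$ bad points.

  The complexes $C(v)$ of the bad points span a subcomplex $C'$. The quotient
  $C(y)/C'$ is a direct sum, with one summand for each pair of consecutive bad
  points. Let $C^\circ$ be one of these summands, and let
  $e_1,v_1,e_2,\dots,v_{p-1},e_p$ be the intervals and points that lie between
  the two bad points. Over this open segment $X_y$ is a union of mapping
  cylinders of homology isomorphisms, so the segment is a stable arc. It lies
  on a line, and by $(B_{k+1})$ all its transports have norm at most $A^2$.

  Let $K\subset C^\circ$ be the subcomplex obtained by omitting
  $e_1\otimes C(e_1)$. It is the cone of a chain map of norm at most $2$,
  \begin{align*}
    f\colon\bigoplus_{i=2}^pC(e_i)\to\bigoplus_{i=1}^{p-1}C(v_i),
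  \end{align*}
  and we write its elements as $e\otimes x+z$, with $x$ in the source of $f$
  and $z$ in the target. On integral homology $f_*$ is triangular, with
  isomorphisms on the diagonal. Thus $K$ is acyclic. The preimage under $f_*$
  of a real class at $v_i$ is minus the sum of its transports to
  $e_{i+1},\dots,e_p$. Hence $\|f_*^{-1}\|\le TA^2\le A^3$.

  Let $e\otimes x+z$ be a real cycle of $K$, of norm $1$. Then $\partial x=0$
  and $f_*[x]=0$, so $x=\partial x'$ with $|x'|\le A$. Adding
  $\partial(e\otimes x')$ turns our cycle into $z'=z+fx'$, of norm at most
  $3A$. Choose a cycle $x''$ with $f_*[x'']=[z']$ and $|x''|\le A^3|z'|$. Then
  $z'-\partial(e\otimes x'')=z'-fx''$ is a boundary in the target of $f$, where
  we can fill it at the cost of another factor $A$. This shows that
  $\size(K)\le A^c$.

  Up to the sign of the differential, $C^\circ/K$ is $C(e_1)$. So the real
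  homology of $C^\circ$ has dimension at most $b$, and Lemma
  \ref{lemma:extension} gives $\size(C^\circ)\le A^{cb^3}$. Both $C'$ and
  $C(y)/C'$ have at most $\delta+2$ summands. A second application of Lemma
  \ref{lemma:extension} yields $\log\size C(y)\le Q^cL_{k+1}$.
\end{proof}

\begin{proof}[Proof of $(B_k)$]
  Let $\Gamma$ have degree $\Delta\le D^k$. We write $(y,u)$ for the
  coordinates on $\Gamma\times\C$. Let $G(y,u)$ be the product of $u$ and of
  those $r_i$ that do not vanish identically on $\Gamma\times\C$, and put
  $\tilde G=G\cdot\partial G/\partial u$. This polynomial has degree at most
  $D$ and does not vanish identically on $\Gamma\times\C$. Its zero set there
  is a union of irreducible curves $\Gamma'$, whose degrees add up to at most
  $D\Delta\le D^{k+1}$. For $y\in\Gamma$ put
  \begin{align*}
    \bar w(y) &= \sum_{\Gamma'}\ \sum_{(y,u)\in\Gamma'}w_{\Gamma'}(y,u).
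  \end{align*}
  By $(B_{k+1})$, the total sum of $\bar w$ is at most $L_{k+1}D\Delta$.

  View $\tilde G$ as a polynomial in $u$ over $\Gamma$, and discard the leading
  terms whose coefficients vanish identically on $\Gamma$. Consider its leading
  coefficient, and the first principal subresultant coefficient of $\tilde G$
  and $\partial\tilde G/\partial u$ that does not vanish identically on
  $\Gamma$. Let $E\subset\Gamma$ be the set where one of these two vanishes.
  Then $|E|\le3D^2\Delta$. Outside $E$, the degree of $\tilde G(y,\cdot)$ and
  the number of its distinct complex roots are constant.

  Let $\gamma$ be a stable arc in $\Gamma$, and write
  $V_t=H(X_{\gamma(t)},\R)$. We have just proved $(A_k)$, so Lemma
  \ref{lemma:Gabber} applies to all the maps below, with dimensions at most
  $Db$. It provides a constant $A_*\ge2$ with $\log A_*\le Q^cL_{k+1}$. To
  begin with, across an elementary interval the transport has norm at most $1$
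  in one direction, and hence at most $A_*$ in both.

  \smallskip\noindent\emph{Step 1: a filtration.}
  Let $I$ be a compact interval such that $\gamma(I)$ misses $E$. Near $I$ the
  distinct roots of $\tilde G(\gamma(t),\cdot)$ vary continuously and have
  constant multiplicities. So the real roots are analytic functions of $t$, and
  each defines an arc in some $\Gamma'$. Every factor of $\tilde G$ also has
  constant degree in $u$ along $\gamma$, so its roots vary continuously too.
  Each of our arcs therefore lies either inside or outside the zero set of each
  $r_i$, and it is stable by Lemma \ref{lemma:stable}. By $(B_{k+1})$, the
  transports along these arcs between points of $I$ have norm at most
  \begin{align*}
    B &= \exp\Bigl(L_{k+1}+\sum_{u\in I}\bar w(\gamma(u))\Bigr).
  \end{align*}

  Let $z_1(t)<\dots<z_q(t)$ be the real roots of $G(\gamma(t),\cdot)$; we have
  $1\le q\le D$. By Rolle's theorem we can choose real root functions $f_j$ of
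  $\tilde G$ with $z_j<f_j<z_{j+1}$. Cutting $X_{\gamma(t)}$ at the levels
  $f_j(t)$ divides it into $q$ closed slabs. The inclusion of
  $X_{(\gamma(t),z_j(t))}$ into the $j$-th slab is a homology isomorphism.
  Indeed, near the level $z_j(t)$ the slab is a union of two mapping cylinders
  on this slice. Away from the roots of $G$ the function $\nu$ is constant, so
  the vertical line is stable there. The Mayer--Vietoris sequence of the slabs
  now gives an exact sequence
  \begin{align*}
    \bigoplus_{j=1}^qH(X_{(\gamma(t),z_j(t))},\R)\xrightarrow{\ \iota_t\ }V_t
    \xrightarrow{\ \mu_t\ }\bigoplus_{j=1}^{q-1}H(X_{(\gamma(t),f_j(t))},\R).
  \end{align*}
  Both maps are integral. They commute with the transports, because the
  inclusions of slices and the cuts extend to $X_I$.

  We read off their norms from \eqref{eq:total}. On each summand, $\iota_t$ is
  induced by the inclusion of some $C(v)$, possibly preceded by a map $\phi$.
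  Up to sign, each component of $\mu_t$ takes the $e$-component of a cycle for
  some $e$, possibly followed by a map $\phi$, or is zero. So
  $\|\iota_t\|\le1$ and $\|\mu_t\|\le D$.

  Put $U_t=\im\iota_t=\ker\mu_t$. These subspaces are preserved by transport.
  For $t,t'\in I$, Lemma \ref{lemma:Gabber}(2) applied to $\iota_t$ and to
  $\mu_{t'}$ gives
  \begin{align}
    \|\tau_{t,t'}x\| &\le A_*B\|x\| &&(x\in U_t), \label{eq:sub}\\
    \operatorname{dist}(\tau_{t,t'}x,U_{t'}) &\le A_*BD\|x\| &&(x\in V_t).
    \label{eq:quot}
  \end{align}

  \smallskip\noindent\emph{Step 2: the off-diagonal block.}
  Subdivide $I$ into elementary intervals by points $t_0,\dots,t_p$, listed in
  either direction, with $p$ bounded by \eqref{eq:steps}. Let $x_0\in V_{t_0}$
  have norm $1$. By \eqref{eq:quot} there are $x_i\in V_{t_i}$ with
  \begin{align*}
    x_i\equiv\tau_{t_0,t_i}x_0 \pmod{U_{t_i}},\qquad \|x_i\|\le A_*BD.
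  \end{align*}
  The vector $u_i=\tau_{t_{i-1},t_i}x_{i-1}-x_i$ lies in $U_{t_i}$ and has norm
  at most $2A_*^2BD$. Moreover
  \begin{align*}
    \tau_{t_0,t_p}x_0 &= x_p+\sum_{i=1}^p\tau_{t_i,t_p}u_i.
  \end{align*}
  With \eqref{eq:sub} this gives
  \begin{align}
    \|\tau_{t_0,t_p}\| &\le 3pDA_*^3B^2\le e^aB^2, \label{eq:additive}
  \end{align}
  where $a=\log\bigl(6(T^2D^N+1)DA_*^3\bigr)\le Q^cL_{k+1}$. The number $p$ of
  steps thus enters as a factor and not as an exponent.

  \smallskip\noindent\emph{Step 3: crossing $E$.}
  Let $I$ now be any compact interval, and suppose that it contains $j$ points
  of $\gamma^{-1}(E)$. Divide it into at most $2j$ elementary intervals and at
  most $j+1$ disjoint compact intervals that miss $\gamma^{-1}(E)$. By
  \eqref{eq:additive}, the transport across $I$ in either direction has norm at
  most
  \begin{align*}
    \exp\Bigl(2ja+(j+1)(a+2L_{k+1})+2\sum_{u\in I}\bar w(\gamma(u))\Bigr).
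  \end{align*}
  So we may take $w_\Gamma=2\bar w+(3a+2L_{k+1})\mathbf 1_E$. Its total sum is
  at most $Q^cL_{k+1}\Delta$, and the remaining term $a+2L_{k+1}$ is at most
  $Q^cL_{k+1}$. This proves $(B_k)$, and the proposition.
\end{proof}

For $k=0$ the only slice is $X$ itself, and $(A_0)$ gives
\begin{align}
  \log|H(X)_\tors| &\le L_0\le Q^{cN}\le M^{cN^2}. \label{eq:compact}
\end{align}

\begin{rmk}
  Transports can really be doubly exponential in $N$. Fix a compact
  semialgebraic set $Z\subset\R^m\times\C$ whose projection to $\C$ is a torus
  bundle over the unit circle, with hyperbolic monodromy
  $g\in\mathrm{SL}_2(\Z)$. Call this projection $z_0$, and adjoin complex
  variables subject to $z_{i-1}=z_i^d$ for $1\le i\le j$. The result is the
  bundle with monodromy $g^{d^j}$, embedded in $\R^{m+2j+2}$. The torsion of
  its first homology has two generators, and its order $|\det(g^{d^j}-1)|$ is
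  exponential in $d^j$.
\end{rmk}

\begin{rmk}\label{rmk:exponent}
  The exponent $N^2$ arises because each of the $N$ coordinates costs a factor
  $M^{cN}$, through Lemma \ref{lemma:extension} and through the curves
  $\Gamma'$. We know no example that rules out the bound $(sd)^{cN}$, which
  would match \eqref{eq:Betti}, but the present induction does not reach it.
\end{rmk}

\section{General semialgebraic sets and complex varieties}
\label{sec:general}

The passage to arbitrary formulas rests on the following result
\cite[Theorem 1.10]{GV09}.

\begin{theorem}[Gabrielov--Vorobjov]\label{thm:GV}
  Let $S\subset\R^N$ be a bounded set described by sign conditions on
  $P_1,\dots,P_s$. Then $S$ is homotopy equivalent to a compact set that is a
  finite union of finite intersections of sets $\{\pm P_i\le\eta\}$,
  $\eta\in\R$, with at most $cNs$ different inequalities in all.
\end{theorem}

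\begin{proof}[Proof of Theorem \ref{thm:main}]
  By semialgebraic triviality \cite[\S9.3]{BCR}, $S$ is homotopy equivalent to
  its intersection with a large closed ball. Apply Theorem \ref{thm:GV} to this
  intersection, and enclose the resulting compact set in a larger ball. We get
  a set of the form \eqref{eq:X} with $M\le(Nsd)^c$. The theorem follows from
  \eqref{eq:compact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:model}]
  By repeated squaring, $\Z/m$ has a presentation with at most $c\log m$
  generators and equally many relators, each of length at most $3$. Its
  presentation complex is a Moore space, and has a triangulation with at most
  $c\log m$ simplices. Suspending up to $N$ times multiplies this number by at
  most $c^N$. Now take a wedge of such Moore spaces and of spheres, add
  isolated points, and use Theorem \ref{thm:main} and \eqref{eq:Betti}.
\end{proof}

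\begin{proof}[Proof of Theorem \ref{thm:complex}]
  We embed $\PP^N(\C)$ in a real space of dimension linear in $N$, with an
  inverse of low degree. Identify $\C^{N+1}$ with the polynomials $p(t)$ of
  degree at most $N$, and a point of $\PP^N(\C)$ with the orthogonal projector
  onto the corresponding line. For a Hermitian matrix
  $\Pi=(\Pi_{ij})_{0\le i,j\le N}$ put
  \begin{align*}
    \beta(\Pi) &= \Bigl(\sum\Pi_{ij}t^{i+j},\ \sum i\,\Pi_{ij}t^{i+j-1}\Bigr)
    \in\C^{2N+1}\times\C^{2N}=\R^{8N+2}.
  \end{align*}
  If $\Pi$ is the projector attached to a unit vector $p$, then
  $\beta(\Pi)=(p\bar p,p'\bar p)$, where $\bar p$ has the conjugate
  coefficients.

  For $w=(w_1,w_2)\in\R^{8N+2}$ let $F_w$ be the linear map
  $q\mapsto q'w_1-qw_2$ on $\C^{N+1}$, and let $B(w)$ be the adjugate matrix of
  $F_w^*F_w$. It is Hermitian, and its entries are polynomials of degree at
  most $2N$ in the real coordinates of $w$. At $w=\beta(\Pi)$ we have
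  $F_wq=\bar p\,(q'p-qp')$, so the kernel of $F_w$ is $\C p$ and $B(w)$ is a
  positive multiple of $\Pi$. Thus $\beta$ is an embedding of $\PP^N(\C)$. The
  set $\beta(Y)$ consists of the $w$ such that $\tr B(w)\ne0$, the matrix
  $B(w)$ has rank at most one, its columns satisfy the equations of $Y$, and
  $\beta(B(w))=\tr B(w)\cdot w$. After summing squares, this is one equation
  and one inequation of degree at most $4Nd$.

  Homology and cohomology have isomorphic total torsion, so Theorem
  \ref{thm:main} gives the first bound. The product of the primes up to $x\ge2$
  is at least $e^{x/c}$, which gives the bound for $\ell$. If $Y$ is smooth and
  irreducible of dimension $n$ and degree $e$, a generic linear projection
  embeds it in $\PP^{2n+1}(\C)$ with the same degree. There it is an
  intersection of hypersurfaces of degree at most $e$ (cones over $Y$), and the
  last assertion follows.
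\end{proof}

\end{document}
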